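\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\smallskip}

\begin{document}

\title{The bypass distance between contact handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of bypass attachments needed to pass between the contact handlebodies over two Weinstein domains of dimension at least six. For inequivalent domains this number is the larger of $1$ and an invariant of differential topology, and it is always attained by the clasp move of Breen and Christian. In particular, any two almost symplectomorphic Weinstein domains have handle presentations which differ by a single crossing change, and their contact handlebodies differ by a single bypass. We show that the formula fails, by an arbitrarily large amount, for domains of dimension four.
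\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Context}

Bypass attachments are the elementary steps by which a convex hypersurface \cite{Gir91} changes as it moves through a contact manifold. In higher dimensions they were introduced by Honda--Huang \cite{HH18}, and they underlie the proof of the Giroux correspondence in \cite{BHH23}. The simplest contact manifolds to which one can attach them are the \emph{contact handlebodies}
\[
H(W)=(W\times[-1,1],\,\ker(dt+\lambda)),
\]
where $(W^{2n},\lambda)$ is a Weinstein domain.

The main theorem of Breen--Christian \cite[Theorem 1.1]{BC24}, which builds on work of Ding--Geiges--van Koert \cite{DGvK12}, realizes two local modifications of the Legendrian attaching link of $W$ by bypass attachments to $H(W)$. One is stabilization. The other is the \emph{clasp move}, in which one sheet of the link passes through another. According to \cite[Theorem 1.8]{BC24}, two domains are related by some sequence of these moves exactly when their products with $D^2$ are almost symplectomorphic. The argument spends one move on each double point of a regular homotopy and gives no bound on the length of the sequence. Nor does it say whether bypasses of other kinds might be more efficient.

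One might expect long sequences to be forced by symplectic rigidity, since even the ball carries infinitely many Weinstein structures \cite{McL09}. We show that, for $2n\geq 6$, rigidity never costs more than one move, and that this cost disappears as soon as the topology requires a move of its own. Specifically, we:
\begin{enumerate}
\item compute the least number of bypasses, of any kind, that turn $H(W)$ into $H(W')$;
\item show that this number is attained by clasp moves alone;
\item show that the result does not extend to $2n=4$.
\end{enumerate}

\subsection{Main results}

Weinstein domains are connected and are considered up to deformation equivalence, written $\simeq$. In particular, Weinstein homotopies are allowed between moves, as in \cite{BC24}. The count is expressed through the following invariant, which depends only on the underlying almost symplectic manifolds.

\begin{definition}\label{def:rho}
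Let $(W,\omega)$ and $(W',\omega')$ be Weinstein domains of dimension $2n$. A \textbf{formal equivalence} is an immersion $f\colon W\to\operatorname{int}W'$ which is a simple homotopy equivalence and for which $f^*\omega'$ is homotopic to $\omega$ through nondegenerate $2$-forms. Let $\rho(W,W')$ be the least $r\geq0$ such that some formal equivalence is injective outside tubular neighborhoods of $r$ disjoint, properly embedded $n$-disks in $W$. If there is no formal equivalence, set $\rho(W,W')=\infty$.
\end{definition}

For $2n\geq6$, the invariant vanishes exactly when $W$ and $W'$ are almost symplectomorphic, and it is finite exactly when $W\times D^2$ and $W'\times D^2$ are; see Lemma \ref{lem:rho}.

\begin{theorem}\label{thm:main}
Let $W$ and $W'$ be Weinstein domains of dimension $2n\geq6$, and let $r\geq1$. The following are equivalent:
\begin{enumerate}
\item $W'$ is obtained from $W$ by at most $r$ clasp moves;\label{main:clasp}
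\item $H(W')$ is obtained from $H(W)$ by attaching at most $r$ bypasses;\label{main:bypass}
\item $\rho(W,W')\leq r$.\label{main:rho}
\end{enumerate}
\end{theorem}

The bypasses in \eqref{main:bypass} are arbitrary, and the intermediate manifolds need not be contact handlebodies. There is no assumption on the fundamental group or on the Weinstein structures.

\subsubsection{Exotic Weinstein structures}

The case $\rho=0$ shows that a single clasp move can produce any change of Weinstein structure.

\begin{corollary}\label{cor:one}
Any two almost symplectomorphic Weinstein domains $W,W'$ of dimension $2n\geq6$ differ by one clasp move, and $H(W')$ is obtained from $H(W)$ by one bypass attachment.
\end{corollary}

For instance, if $W$ is any contractible Weinstein domain of dimension $2n\geq 6$, then a single bypass separates the boundary of a Darboux ball from a convex sphere inside it with $R_\pm\simeq W$. This sharpens \cite[Corollary 1.3]{BC24} in these dimensions. Combined with the proof of \cite[Theorem 1.6]{BC24}, Corollary \ref{cor:one} also shows that the open books $(W,\mathrm{id})$ and $(W',\mathrm{id})$ agree after one positive stabilization of each.

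\subsubsection{Intersection forms}

For highly connected domains the invariant is a matter of linear algebra.

\begin{proposition}\label{prop:lattice}
Let $n\geq4$ be even, and let $W,W'$ be $(n-1)$-connected Weinstein domains of dimension $2n$. Then $\rho(W,W')$ is the least corank of a direct summand $L\subset H_n(W;\Z)$ for which there is an isomorphism $H_n(W;\Z)\to H_n(W';\Z)$ that preserves the Chern class $c_{n/2}$ and preserves the intersection form on $L$.
\end{proposition}

Every value of $\rho$ occurs in every dimension $2n\geq6$; see Example \ref{ex:plumbing}. Example \ref{ex:question} gives a negative answer to a question raised in \cite[\S5.2]{BC24}.

\subsubsection{Domains of dimension four}

The hypothesis on the dimension in Theorem \ref{thm:main} is necessary.

\begin{theorem}\label{thm:four}
For every $r\geq1$ there are simply connected Weinstein domains $W,W'$ of dimension $4$, related by clasp moves and with $\rho(W,W')=\rho(W',W)=0$, such that $H(W')$ cannot be obtained from $H(W)$ by attaching $r$ or fewer bypasses.
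\end{theorem}

These examples are not diffeomorphic, and we leave the following open.

\begin{problem}
Decide whether Corollary \ref{cor:one} holds when $2n=4$.
\end{problem}

\subsubsection{Relation to earlier work}

Besides \cite{BC24}, the proof depends on two papers of Lazarev. From \cite{Laz20a} we take the decomposition of a Weinstein domain into a flexible domain and a smoothly trivial cobordism. We also take the idea that a handleslide can create a loose chart which is blocked only by the sphere one has slid over. From \cite{Laz20b} we take the idea of attaching two such cobordisms side by side.

Lazarev's decomposition and the (de)stabilizing move of \cite{BC24} readily give \emph{two} bypasses in Corollary \ref{cor:one}, by way of the flexible structure. The main new ingredient here is a switch: one crossing change that unblocks one loose chart, blocks another, and at the same time makes a prescribed change in the topology. Clasp moves on an individual Legendrian, without handleslides, were recently studied by Strako\v{s} \cite{Str26}, who uses loose Legendrians to bound an unknotting number.

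\subsection{Organization}

Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:switch} constructs the switch, and Section \ref{sec:count} proves Theorem \ref{thm:main}. Section \ref{sec:examples} contains Proposition \ref{prop:lattice} and the examples. Theorem \ref{thm:four} is proved in Section \ref{sec:four}.

\section{Preliminaries}\label{sec:prelim}

We recall bypasses and clasp moves in \S\ref{subsec:bypass}, Legendrian Kirby calculus in \S\ref{subsec:kirby}, flexibility in \S\ref{subsec:flex}, and some smooth topology in \S\ref{subsec:smooth}. Until Section \ref{sec:four} we assume $n\geq3$. We put $k=n-1$, so that critical attaching spheres have dimension $k\geq2$ and lie in contact manifolds of dimension $2k+1$.

On $J^1\R^k$ we use the contact form $dz-y\cdot dx$ and write $s=|x|$. The \emph{graph} of a function means its $1$-jet, and the \emph{slope} of a rotationally symmetric graph is $dz/ds$. Two such graphs meet only where they have the same height and the same slope. The \emph{reflection} is the contactomorphism $(x,y,z)\mapsto(x,-y,-z)$.

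\subsection{Bypasses and clasp moves}\label{subsec:bypass}

Contact manifolds with convex boundary are considered up to coorientation-preserving contactomorphism and isotopy of the boundary through convex hypersurfaces. With this convention $H(W)$ depends only on the deformation class of $W$, and the positive region $R_+$ of its boundary is $W$.

A \emph{bypass attachment} \cite{HH18} is a certain smoothly canceling pair of contact handles of index $n$ and $n+1$. The first attaches a Weinstein $n$-handle to $R_+$, and the second removes from $R_+$ a neighborhood of a properly embedded Lagrangian disk. Each changes the dividing set by a surgery along a Legendrian sphere. In a sequence of bypasses, general position allows all the $n$-handles to be attached first. See \cite[\S2]{BC24} for an account.

A \emph{crossing change} is a regular homotopy of Legendrian links which is embedded except at one moment, when two sheets pass through each other as the graph of $|x|^2$ and the graph of the constant $t$ do at $t=0$. Up to isotopy, the links before and after are the two sides of the clasp move of \cite{BC24}. We do not distinguish clasping from unclasping. Two domains \emph{differ by a clasp move} if, up to $\simeq$, they are obtained from a common domain by attaching $n$-handles along two links related by a crossing change.

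\begin{theorem}[{\cite[Theorem 1.1, Proposition 3.1]{BC24}}]\label{thm:BC}
If $W$ and $W'$ differ by a clasp move, then each of $H(W)$ and $H(W')$ is obtained from the other by one bypass attachment.
\end{theorem}

\subsection{Legendrian Kirby calculus}\label{subsec:kirby}

We use three standard operations. As usual, the graphs that make up a front are adjusted very near each cusp edge so that the Legendrian is smooth. In our models this can be done without introducing slopes of the opposite sign.

\subsubsection*{Handleslides} (\cite[\S2.5]{CM19}; see also \cite[Proposition 2.1]{Laz20a}.) Let $Q$ be a Legendrian sphere. Identify a neighborhood of $Q$ with a neighborhood of the zero section of $J^1Q$, and let $x$ be local coordinates on $Q$. Suppose that a second Legendrian $L$ meets this neighborhood in the graph of $\eta+b|x|^2$, where $b>0$ and $\eta>0$ is small.

After Legendrian surgery on $Q$, an isotopy supported in the surgered neighborhood replaces this part of $L$ by two graphs. These lie over the complement of a small ball $\{s<s_0\}$ and meet in a cusp edge over $\{s=s_0\}$. The lower one is the pushoff $\{z=-\eta\}$ of $Q$. The upper one is rotationally symmetric, has positive slope for $s>s_0$, and rejoins $L$. In particular, \emph{nothing is left over the point $x=0$}.

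The neighborhood can be taken arbitrarily thin if $\eta$ is small enough, uniformly for $b$ in a compact subset of $(0,\infty)$. The reflection gives the corresponding move for $L$ below $Q$.

\subsubsection*{Loose charts} (\cite{Mur12}, \cite[\S2.2]{CM19}.) If a vertical $2$-disk meets a front transversely in a zigzag, then the Legendrian has a loose chart lying over any given neighborhood of that disk. We take loose charts to be compact balls.

\subsubsection*{Connected sums} (\cite{DR16}.) Disjoint Legendrians can be summed along an isotropic arc, within an arbitrarily small neighborhood of it. The arc can be chosen in any homotopy class, and the sum can be made compatible with any given orientations. Because $k\geq2$, a generic arc misses any given submanifold of dimension at most $k+1$.

If $U$ is a standard unknot in a Darboux ball disjoint from $L$, then $L\#U$ is Legendrian isotopic to $L$, whichever arc is used. Indeed, one shrinks $U$ toward the foot of the arc, and the trace of this isotopy generically misses the rest of the arc. We parametrize $L\#U$ by means of this isotopy.

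\subsection{Flexibility}\label{subsec:flex}

We call a domain \emph{flexible} if it is deformation equivalent to one whose critical handles are attached along loose links.

\begin{theorem}[{\cite[Theorems 13.1 and 14.5, Corollary 14.2]{CE12}}]\label{thm:CE}
Let $2n\geq6$.
\begin{enumerate}
\item An almost symplectic $2n$-manifold with a handle decomposition of indices at most $n$ has, in its homotopy class, a Weinstein structure with the same handles up to isotopy, whose critical attaching link is loose.\label{CE:exist}
\item Almost symplectomorphic flexible domains are deformation equivalent.\label{CE:unique}
\item A flexible Weinstein cobordism that is smoothly a product is homotopic to one without critical points.\label{CE:hcob}
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Laz20a}}]\label{thm:Laz}
Every Weinstein domain $W$ of dimension $2n\geq6$ is Weinstein homotopic to $W_{\mathrm{flex}}\cup C$. Here $W_{\mathrm{flex}}$ is flexible and almost symplectomorphic to $W$, and $C$ is a Weinstein cobordism that is smoothly a product and has exactly two handles, of index $n-1$ and $n$.
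\end{theorem}

\subsection{Smooth topology}\label{subsec:smooth}

We use the Whitney trick and the $s$-cobordism theorem freely. We also use the Smale--Hirsch theorem in codimension zero \cite{EM02}: a map from a $2n$-manifold built with handles of index less than $2n$, covered by an isomorphism of tangent bundles, is homotopic as a bundle map to an immersion. This holds relative to a sub-handlebody on which the map is already an immersion.

A \emph{spine} of a handlebody is the complex formed by its cores. The handlebody can be isotoped into any neighborhood of its spine. Since $n\geq3$, removing a complex of dimension at most $n$ from a $2n$-manifold does not change its fundamental group.

\begin{lemma}\label{lem:cocores}
Let $W$ be a Weinstein domain. Any finite collection of disjoint, properly embedded $n$-disks in $W$ occurs among the cocores of a smooth handle decomposition of $W$ with indices at most $n$.
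\end{lemma}

\begin{proof}
Let $D$ be the union of the disks, and let $V$ be the complement of a tubular neighborhood of $D$. By general position, $\partial V$, $V$ and $W$ have the same fundamental group $\pi$. With coefficients in $\Z\pi$, excision gives $H_j(V,\partial V)=H_j(W,\partial W\cup D)$. This vanishes for $j<n$ by the sequence of the triple $(W,\partial W\cup D,\partial W)$. Thus $(V,\partial V)$ is $(n-1)$-connected. Since $n-1\leq 2n-4$, Wall's theorem \cite{Wal71} builds $V$ from $\partial V$ with handles of index at least $n$. Turn this decomposition over and replace the neighborhoods of the disks.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $W,W'$ be Weinstein domains of dimension $2n\geq6$.
\begin{enumerate}
\item $\rho(W,W')=0$ if and only if $W$ and $W'$ are almost symplectomorphic.
\item $\rho(W,W')<\infty$ if and only if $W\times D^2$ and $W'\times D^2$ are almost symplectomorphic. In this case $\rho(W,W')$ is at most the number of $n$-handles of $W$.
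\end{enumerate}
\end{lemma}

\begin{proof}
If a formal equivalence is an embedding, its complement is an $s$-cobordism, and hence a collar. This proves one direction of (1), and the other is clear.

For (2), let $f$ be a generic formal equivalence. It embeds the $(n-1)$-skeleton of a spine, so after shrinking $W$ it embeds the complement of the $n$-handles. This gives the bound. Likewise, a perturbation of $f\times\mathrm{id}\colon W\times D^2\to W'\times D^2$ embeds the whole spine, and the argument for (1) applies.

Conversely, an almost symplectomorphism of the products gives a simple homotopy equivalence $W\to W'$ covered by a stable isomorphism of complex tangent bundles. As $W$ has the homotopy type of an $n$-complex, the isomorphism can be destabilized. The Smale--Hirsch theorem then gives a formal equivalence.
\end{proof}

\section{The switch}\label{sec:switch}

In this section we show that a clasp move between flexible domains can be made to carry an arbitrary change of Weinstein structure along with it.

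\begin{proposition}[The switch]\label{prop:switch}
Let $F_-$ and $F_+$ be flexible domains of dimension $2n\geq6$ which differ by a crossing change between two distinct attaching spheres. Let $W_\pm$ be any Weinstein domain almost symplectomorphic to $F_\pm$. Then $W_-$ and $W_+$ differ by a clasp move.
\end{proposition}

Write $W_\pm\simeq F_\pm\cup C_\pm$ as in Theorem \ref{thm:Laz}. We will attach \emph{both} cobordisms, after entangling their critical handles with the crossing. Before the crossing change, $C_-$ is intact while $C_+$ has become flexible and cancels. Afterwards the roles are reversed. We describe a neighborhood of the crossing in \S\ref{subsec:plumbing} and the entanglement in \S\ref{subsec:spheres}, and assemble the proof in \S\ref{subsec:proofswitch}.

\subsection{A neighborhood of the crossing}\label{subsec:plumbing}

Let $T$ and $S$ be the two spheres at the moment when they meet. Let $V$ be the domain formed by all the other handles, and put $Y=\partial V$.

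Let $(P,\lambda)$ be the completed plumbing of $T^*T$ and $T^*S$, whose skeleton is $T\cup S$. In the contact manifold $M=(\R\times P,\,dz+\lambda)$, write $T_t=\{t\}\times T$ and $S=\{0\}\times S$. By the neighborhood theorem, a neighborhood of $T_0\cup S$ in $M$ is contactomorphic to a neighborhood of $T\cup S$ in $Y$.

Scaling $z$ while flowing backward along the Liouville field of $P$ defines a contact \emph{contraction} of $M$ onto $T_0\cup S$. It preserves $S$ and rescales the parameter $t$. We may therefore regard any given compact subset of $M$ as a subset of $Y$, in such a way that $F_\pm$ is obtained from $V$ by attaching handles along $T_{\pm1}\cup S$. Let $M_\pm$ be the result of Legendrian surgery on $T_{\pm1}\cup S\subset M$.

\begin{lemma}\label{lem:displace}
For every compact set $N\subset M_\pm$ there is a compact set $N'\subset M_\pm$ with the following property. If $A\subset M_\pm$ is closed and is a finite union of submanifolds of dimension at most $k$, then a contact isotopy supported in $N'$ moves $N$ off $A$.
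\end{lemma}

\begin{proof}
Legendrian surgery on a sphere lying in a page $\{c\}\times P$ amounts to cutting along that page and regluing by a symplectic Dehn twist \cite{vK17,Avd21}. A Dehn twist is exact, so it lifts to a contactomorphism of $M$. Our two spheres lie in different pages, and hence $M_\pm$ is contactomorphic to $M$.

Under this identification, the contraction of $M$, cut off outside a large compact set $N'$, moves $N$ into an arbitrarily small neighborhood of a union of two Legendrian spheres. A generic small contact isotopy moves these spheres off $A$.
\end{proof}

Near $T_0$ we identify $M$ with $J^1T$, compatibly with translation in $z$. We choose the identification, and coordinates $x$ on $T$ centered at the crossing, so that $S$ is the graph of $|x|^2$ there. This description is invariant under $(x,y,z)\mapsto(\delta x,\delta y,\delta^2z)$. After rescaling, and changing the unit of $t$ accordingly, we may thus assume that the chart contains any given compact subset of $J^1\R^k$. Put
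\[
\Pi=\bigcup_{|t|\leq1}T_t=\{y=0,\ |z|\leq1\}.
\]

\subsection{Two auxiliary spheres}\label{subsec:spheres}

A \emph{zigzag sphere} in $J^1T$ is a Legendrian sphere made up of three graphs:
\begin{itemize}
\item an inner branch $z=u(s)$, over $\{s\leq\frac14\}$;
\item a middle branch $z=v(s)$, over $\{\frac18\leq s\leq\frac14\}$, with $v'>0$ for $s>\frac18$;
\item an outer branch $z=c$, with $c$ constant, over the complement in $T$ of $\{s<\frac18\}$.
\end{itemize}
We require $u>v>c$, except that the middle branch meets the inner one in a cusp edge over $s=\frac14$ and meets the outer one in a cusp edge over $s=\frac18$.

\begin{lemma}\label{lem:zigzag}
After Legendrian surgery on the zero section, a zigzag sphere with $u>0>c$ is isotopic to a standard unknot in a Darboux ball.
\end{lemma}

\begin{proof}
Such a sphere misses the zero section, because its slope is positive where its height is zero. The conditions on $(u,v,c)$ are convex, so all these spheres are isotopic in the complement of the zero section. Now take a standard unknot in $\{z>0\}$ whose front has two rotationally symmetric sheets, the lower one being the graph of $\eta+|x|^2$. Sliding it over the zero section gives, up to a radial reparametrization, a zigzag sphere with $u>0>c$.
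\end{proof}

Fix a zigzag sphere $E$ with $u(s)=s^2/2$ and $c=-2$. For $0\leq\eta\leq\frac12$, let $E_-^\eta$ be its image under the contactomorphism induced by
\[
z\longmapsto(1-\tfrac{\eta}{2})z-\eta,
\]
and let $E_+^\eta$ be the reflection of $E_-^\eta$. The outer branch of $E_\pm^\eta$ stays at height $\pm2$, and its \emph{center}, the point over $x=0$, is at height $\pm\eta$. We abbreviate $E_\pm=E_\pm^{1/2}$. See Figure \ref{fig:switch}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.35,yscale=0.95]
\draw[dotted] (0,-2.4) -- (0,2.6);
\draw[dashed] (0,1) -- (6,1) node[right] {\small $T_{1}$};
\draw[dashed] (0,-1) -- (6,-1) node[right] {\small $T_{-1}$};
\draw[thick,domain=0:6,smooth,variable=\x] plot ({\x},{0.012*\x*\x*\x}) node[right] {\small $S$};
\draw[thick,red] (0,-0.5) to[out=0,in=188] (2.4,-0.35) to[out=188,in=0] (1.2,-2) -- (6,-2) node[right] {\small $E_-$};
\draw[thick,blue] (0,0.5) to[out=0,in=172] (2.4,0.35) to[out=172,in=0] (1.2,2) -- (6,2) node[right] {\small $E_+$};
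\end{tikzpicture}
\caption{The fronts in the switch, not to scale, to be spun around the dotted axis. The sphere $T_{\pm1}$ blocks the zigzag of $E_\pm$ and stays clear of that of $E_\mp$.}
\label{fig:switch}
\end{figure}

\begin{lemma}\label{lem:spheres}
These spheres have the following properties.
\begin{enumerate}
\item $E_\pm^\eta$ meets $S\cup\Pi$ only at its center, which lies on $S$ only if $\eta=0$. The spheres $E_-^\eta$ and $E_+^{\eta'}$ are disjoint unless $\eta=\eta'=0$.\label{sph:disjoint}
\item There are disjoint loose charts $U_\pm$ for $E_\pm$ such that $U_\pm$ misses $S$, $E_\mp$ and $T_{\mp1}$.\label{sph:loose}
\item In $M_\pm$, the sphere $E_\pm$ is isotopic to a standard unknot in a Darboux ball.\label{sph:trivial}
\end{enumerate}
\end{lemma}

\begin{proof}
The slope of $E_-^\eta$ is nonnegative and that of $E_+^\eta$ is nonpositive. Each vanishes only at the center and at points of height $-2$ and $2$, respectively. The slope of $S$ is positive except at the origin, and the front of $E^\eta_-$ lies strictly below that of $S$, except at the origin when $\eta=0$. This gives \eqref{sph:disjoint}.

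The front of $E_-$ lies in $\{z<-\frac14\}$ and that of $E_+$ lies in $\{z>\frac14\}$. Over $\{s<\frac12\}$, the front of $S$ lies in $\{0\leq z<\frac14\}$. So the region $\{s<\frac12,\ \pm z>\frac14\}$ contains the zigzag of $E_\pm$ and misses the fronts of $S$, $E_\mp$ and $T_{\mp1}$. This gives \eqref{sph:loose}.

For \eqref{sph:trivial}, contract $E_\pm$ toward $T_{\pm1}$ by scaling $(y,z\mp1)$. During this isotopy the front of $E_-$ stays in $\{z<0\}$, while $E_+$ keeps nonpositive slope and its center keeps positive height. Thus neither sphere meets $S$. Once $E_\pm$ lies in a thin neighborhood of $T_{\pm1}$, disjoint from $S$, apply Lemma \ref{lem:zigzag} or its reflection inside that neighborhood.
\end{proof}

\subsection{Proof of Proposition \ref{prop:switch}}\label{subsec:proofswitch}

Choose a compact set $N\subset M$ whose interior contains $S$, $\Pi$, all the spheres $E_\pm^\eta$ and the charts $U_\pm$. Take it so large that its surgered version $N_\pm\subset M_\pm$ supports the isotopy of Lemma \ref{lem:spheres}\eqref{sph:trivial}. Embed in $Y$ a compact part of $M$ large enough to include the sets that Lemma \ref{lem:displace} provides for $N_-$ and $N_+$.

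\step{Step 1: Positioning the cobordisms.}

By Theorems \ref{thm:Laz} and \ref{thm:CE}\eqref{CE:unique}, we have $W_\pm\simeq F_\pm\cup C_\pm$. Here $C_\pm$ is smoothly a product, and consists of an $(n-1)$-handle $a_\pm$ and an $n$-handle attached along a sphere $K_\pm$.

The stable manifolds of $C_\pm$ meet $\partial F_\pm$ in a compact set $A_\pm$, which is a union of two isotropic submanifolds. The cobordism can be attached within any neighborhood of this set. By Lemma \ref{lem:displace} we may assume that $A_\pm$ misses $N_\pm$, so that $A_\pm\subset Y\setminus N$. After a further small contact isotopy, $A_-$ and $A_+$ are disjoint.

We can now attach both $a_-$ and $a_+$ to $V$, away from $N$. In the new boundary, $K_-$ and $K_+$ are disjoint from each other and from $N$, and $K_\pm$ does not run over $a_\mp$.

\step{Step 2: Two presentations.}

Join $K_\pm$ to a point of the outer branch of $E_\pm$, outside the coordinate chart, by an isotropic arc. Choose the two arcs to be disjoint, and to avoid the balls $U_-$ and $U_+$ and the handles $a_-$ and $a_+$. By general position we may also assume that, apart from their endpoints, they miss $S$, $\Pi$, $K_\pm$ and all the spheres $E_\pm^\eta$. Form the connected sums $\widetilde K_\pm=K_\pm\#E_\pm$ along these arcs.

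Let $X_\pm$ be obtained from $V\cup a_-\cup a_+$ by attaching $n$-handles along the link
\[
T_{\pm1}\cup S\cup\widetilde K_-\cup\widetilde K_+ .
\]

\step{Step 3: $X_\pm\simeq W_\pm$.}

We treat $X_-$; the argument for $X_+$ is the same with signs exchanged. First attach the handles along $T_{-1}$ and $S$, and then $a_-$. This gives $F_-\cup a_-$. In its boundary, $E_-$ is a standard unknot in the complement of $K_-$, by Lemma \ref{lem:spheres}\eqref{sph:trivial}. Therefore $\widetilde K_-$ is isotopic to $K_-$, and attaching its handle gives $W_-$.

Let $C'$ be the remaining cobordism, formed by $a_+$ and the handle along $\widetilde K_+$. The chart $U_+$ misses $T_{-1}$, $S$ and $\widetilde K_-$, so it survives as a loose chart for $\widetilde K_+$. Hence $C'$ is flexible.

It is also smoothly a product. To see this, note that $\partial F_\pm$ and $\partial W_-$ have the same fundamental group $\pi$ as $Y$. When $n=3$, the attaching circle of $a_+$ is trivial in $\pi$, because $C_+$ is a product. So for every $n\geq 3$, both ends of $C'$ include by isomorphisms on fundamental groups. The relative chain complex of $C'$ is the map $\Z\pi\to\Z\pi$ given by the equivariant intersection number of $\widetilde K_+$ with the belt sphere of $a_+$. The connected sum changes neither the intersection points nor their signs and group elements. This complex is therefore the same as that of $C_+$, which is acyclic with trivial torsion. The $s$-cobordism theorem shows that $C'$ is a product.

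By Theorem \ref{thm:CE}\eqref{CE:hcob}, $X_-=W_-\cup C'\simeq W_-$.

\step{Step 4: Reduction to one crossing change.}

As $t$ runs from $-1$ to $1$, the sphere $T_t$ meets the rest of the link three times: at the center of $E_-$, on $S$, and at the center of $E_+$. We remove the first and third of these by sliding over $S$. Every modification below takes place in the complement of $T_{-1}\cup T_1$, and so is a Weinstein homotopy of both $X_-$ and $X_+$.

By Lemma \ref{lem:spheres}\eqref{sph:disjoint} and the choice of arcs, an isotopy replaces $E_\pm$ by $E_\pm^{\eta_\pm}$ for any $\eta_\pm\in(0,\frac12]$. Near the origin, introduce the coordinates
\[
q=y,\qquad p=\tfrac12y-x,\qquad w=z-x\cdot y+\tfrac14|y|^2,
\]
for which $dw-p\cdot dq=dz-y\cdot dx$. In these coordinates $S$ is the zero section, and we extend them to an identification of a neighborhood of $S$ with one in $J^1S$. The set $\Pi$ lies in $\{q=0\}$. For $\mu\neq 0$, the graph of $h+\frac \mu2|x|^2$ becomes the graph of
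\[
h+\tfrac12\big(\tfrac12-\tfrac1\mu\big)|q|^2 .
\]
For the inner branch of $E_\pm^\eta$ we have $h=\pm\eta$ and $\mu=\mp(1-\frac\eta2)$. Thus, in a small ball $B$ about the origin, $E_\pm^\eta$ is the graph of $\pm(\eta+b|q|^2)$, where $b$ stays in a compact subset of $(0,\infty)$. This is the position required for a handleslide over $S$.

First keep $\eta_+=\frac12$, take $\eta_-$ very small, and slide $\widetilde K_-$ over $S$. Inside $B$, the new sphere has no point with $q=0$, and its $(q,w)$-front has nonpositive slope. Outside $B$, it consists of the old sphere and a pushoff of $S$ that is as close to $S$ as we please. The compact sets $\Pi$ and $\bigcup_\eta E_+^\eta$ meet $S$ only at the origin, and inside $B$ each $E_+^\eta$ has positive slope for $q\neq0$. It follows that the new $\widetilde K_-$ misses both of these sets.

We may therefore take $\eta_+$ very small, and slide $\widetilde K_+$ over $S$ inside a neighborhood of $S$ that misses the new $\widetilde K_-$. The result again misses $\Pi$.

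Now $T_t$, for $-1\leq t\leq1$, meets the rest of the link only at $t=0$, where it passes through $S$. This is a single crossing change from a presentation of $W_-$ to a presentation of $W_+$. \qed

\section{Counting bypass moves}\label{sec:count}

Here we prove Theorem \ref{thm:main}. The lower bound is in \S\ref{subsec:lower}. In \S\ref{subsec:upper} we prove the upper bound for flexible domains, and in \S\ref{subsec:mainproof} we remove flexibility by means of the switch.

\subsection{From bypasses to immersions}\label{subsec:lower}

\begin{proposition}\label{prop:lower}
If $H(W')$ is obtained from $H(W)$ by attaching $r$ bypasses, then $\rho(W,W')\leq r$.
\end{proposition}

\begin{proof}
Attach the $r$ contact $n$-handles first. They turn $H(W)$ into $H(X)$, where $X$ is obtained from $W$ by attaching $r$ Weinstein $n$-handles; let $G_1,\dots,G_r$ be their cocores. The $(n+1)$-handles remove from $R_+(\partial H(X))=X$ neighborhoods of disjoint disks $D_1,\dots,D_r$, and what remains is $W'$. Thus $X$ contains both $W$ and $W'$.

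Let $g\colon X\to W'$ be the inclusion of $R_+(\partial H(X))$ in $H(W')$, followed by the projection to $W'$. Projecting along Reeb vector fields identifies $TX$ with $\xi|_X$, and identifies $\xi$ with the pullback of $TW'$. So $g$ is covered by an isomorphism of conformally symplectic tangent bundles. On $W'\subset X$, this bundle map is homotopic to the identity. On $W\subset X$, the map $g$ is a simple homotopy equivalence, because $H(W')$ is smoothly $H(W)$ with a collar added.

Since $X$ is obtained from $W'$ by attaching $n$-handles, the relative Smale--Hirsch theorem deforms $g$ to an immersion which embeds $W'$. Its restriction to $W$ is a formal equivalence.

It remains to arrange that the disks $D_j$ lie in $W$. Make them transverse to the disks $G_i$. From an intersection point, run one arc in $G_i$ and one in $D_j$ out to $\partial X$, avoiding the other intersection points. Since $(X,\partial X)$ is $1$-connected and $n\geq3$, these arcs and an arc in $\partial X$ bound an embedded triangle whose interior misses all the disks. A Whitney move across the triangle is an isotopy of the proper disk $G_i$ which removes the intersection point. There is no condition on framings, as one side of the triangle lies on $\partial X$.

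After finitely many such moves, which change $W\subset X$ by an isotopy, the disks $D_j$ are properly embedded in $W$. The complement in $W$ of their neighborhoods lies in $W'$, where $g$ is injective.
\end{proof}

\subsection{From immersions to clasp moves}\label{subsec:upper}

The $r$ disks in Definition \ref{def:rho} may account for many double points. We first merge these.

\begin{lemma}\label{lem:merge}
Suppose that $\rho(W,W')\leq r$. Then there are a formal equivalence $f\colon W\to W'$ and a smooth decomposition of $W$ into a handlebody $V$ with indices less than $n$ and a collection of $n$-handles, with the following properties. The map $f$ embeds $V$, and it sends the interiors of the cores of the $n$-handles into $W'\setminus f(V)$. On the union of these cores, $f$ has at most $r$ double points, each a transverse intersection of two distinct cores.
\end{lemma}

\begin{proof}
Start with $f$ as in Definition \ref{def:rho}. By Lemma \ref{lem:cocores}, we may assume that its disks are the cocores of handles with cores $e_1,\dots,e_r$. After a small perturbation, the restriction of $f$ to the spine has finitely many transverse double points, all in the interiors of $n$-cells. Each has a preimage in the interior of some $e_i$; mark one such preimage. Choose a disk $\Delta_i\subset\operatorname{int}e_i$ which contains the marked preimages in $e_i$ in its interior and contains no unmarked preimage.

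Shrink $W$ to a thin neighborhood of its spine. It is then the union of a manifold $W_0$ and $n$-handles with cores $\Delta_1,\dots,\Delta_r$. The map $f$ embeds $W_0$ and embeds $\bigcup\Delta_i$, and we identify these with their images. The interior of $\Delta_i$ meets $W_0$ in finitely many disjoint $n$-disks, properly embedded in $W_0$: they are the normal disks at the corresponding unmarked preimages. Let $Z=W'\setminus\operatorname{int}W_0$. The inclusion $\partial W_0\to Z$ is an isomorphism on fundamental groups.

Suppose that $\Delta_i$ contains two of these disks. Join their boundaries by an arc $\alpha\subset\Delta_i\cap Z$. This arc is homotopic in $Z$, relative to its endpoints, to an arc $\beta\subset\partial W_0$. Since $n\geq3$, general position gives an embedded half-disk in $Z$, bounded by $\alpha\cup\beta$ and normal to $\Delta_i$ along $\alpha$, which meets $\bigcup\Delta_j$ only in $\alpha$. Add a thin regular neighborhood of this half-disk to $W_0$. This changes the embedding of $W_0$ by an isotopy fixed near the spheres $\partial\Delta_j$, and so changes $f$ by a regular homotopy. It replaces the two disks by their boundary connected sum along $\alpha$.

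Repeating this, we arrange that the interior of each $\Delta_i$ meets $W_0$ in at most one disk $D_i$. Apply Lemma \ref{lem:cocores} to the disks $D_i$ together with the cocores dual to the $\Delta_i$. In the resulting decomposition, the only double points of the spine are the intersections of $\Delta_i$ with the core dual to $D_i$, one for each $D_i$.
\end{proof}

\begin{proposition}\label{prop:chain}
Suppose that $\rho(W,W')\leq r$, where $r\geq1$. Then there are flexible domains $F_0,\dots,F_m$, with $1\leq m\leq r$, such that $F_0$ is almost symplectomorphic to $W$, $F_m$ is almost symplectomorphic to $W'$, and consecutive domains differ by a crossing change between two distinct attaching spheres.
\end{proposition}

\begin{proof}
Take $f$ and $V$ from Lemma \ref{lem:merge}, and let $m$ be the number of double points. By Theorem \ref{thm:CE}\eqref{CE:exist}, the decomposition is realized by a flexible domain $F_0$ almost symplectomorphic to $W$, with loose attaching link $\Lambda=\bigcup\Lambda_i\subset\partial V$. Fix loose charts for its components.

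If $m=0$, then $W$ and $W'$ are almost symplectomorphic by Lemma \ref{lem:rho}. Add two canceling pairs of handles of index $n-1$ and $n$ to $F_0$, and make a crossing change between the two new Legendrian spheres, away from the belt spheres. Both pairs still cancel, so the result $F_1$ is deformation equivalent to $F_0$. This proves the proposition with $m$ replaced by $1$.

Now let $m\geq1$. Orient the cores and choose base paths to them. Each double point then has a sign and an element of $\pi_1(W')\cong\pi_1(\partial V)$. Consider one, between the cores attached along $\Lambda_i$ and $\Lambda_j$. In a small chart in which $\Lambda_i$ is the zero section, place a standard unknot in $\{z>0\}$ whose lower sheet is the graph of $\eta+|x|^2$, and sum it with $\Lambda_j$. This changes $\Lambda$ only by an isotopy. Pushing $\Lambda_i$ up through the lower sheet of the unknot is a crossing change, and its trace in $[0,1]\times\partial V$ has one transverse double point. We can prescribe the group element of this point by the choice of arc for the connected sum, and its sign by the orientation of the unknot. Give it the same group element as the original double point, and the opposite sign.

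Do this for all $m$ double points, in disjoint charts and away from the loose charts. Making the crossing changes one at a time produces flexible domains $F_1,\dots,F_m$.

The regular homotopy from the final link back to $\Lambda$ extends to contact immersions of the attaching regions. It therefore defines a formal equivalence $g\colon F_m\to F_0$, which pushes $V$ off a collar of its boundary and sends each core to the union of the trace and the old core. On the cores, $f\circ g$ has $2m$ double points, which occur in pairs with equal group elements and opposite signs. The Whitney trick removes them. Hence $f\circ g$ is regularly homotopic to a map that embeds a spine, and so to an embedding. By Lemma \ref{lem:rho}, $F_m$ is almost symplectomorphic to $W'$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:mainproof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:BC} gives $\eqref{main:clasp}\Rightarrow\eqref{main:bypass}$, and Proposition \ref{prop:lower} gives $\eqref{main:bypass}\Rightarrow\eqref{main:rho}$. Assume \eqref{main:rho}, and take $F_0,\dots,F_m$ from Proposition \ref{prop:chain}. Put $W_0=W$ and $W_m=W'$, and put $W_i=F_i$ for $0<i<m$. By Proposition \ref{prop:switch}, $W_{i-1}$ and $W_i$ differ by a clasp move for each $i$. Since $m\leq r$, this proves \eqref{main:clasp}.
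\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Here $\rho(W,W')=0$, so the preceding proof applies with $m=r=1$.
\end{proof}

\section{Computations in higher dimensions}\label{sec:examples}

In this section we bound $\rho$ by intersection forms, prove Proposition \ref{prop:lattice}, and give two examples. Write $Q$ and $Q'$ for the intersection forms on $H_n(W;\Z)$ and $H_n(W';\Z)$.

\begin{lemma}\label{lem:forms}
If $\rho(W,W')\leq r$, then some formal equivalence $f$ preserves the intersection form on a direct summand $L\subset H_n(W;\Z)$ of corank at most $r$.
\end{lemma}

\begin{proof}
Let $V$ be the complement of the neighborhoods of the disks in Definition \ref{def:rho}. The image $L$ of $H_n(V)$ is the kernel of $H_n(W)\to H_n(W,V)\cong\Z^r$. Since $f$ embeds $V$ and preserves orientation, it preserves intersection numbers on $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
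One inequality is Lemma \ref{lem:forms}. For the other, let $\varphi\colon H_n(W)\to H_n(W')$ and $L$ be as in the statement. Both domains are homotopy equivalent to wedges of $n$-spheres, and complex bundles of rank $n$ over $S^n$ are determined by $c_{n/2}$. So $\varphi$ is induced by a formal equivalence $f$.

Decompose $W$ smoothly into a $0$-handle and $n$-handles whose classes $e_i$ form a basis extending a basis of $L$. We may assume that $f$ embeds the $0$-handle and sends the interiors of the cores to its complement. For $i\neq j$, the images of the $i$th and $j$th cores have algebraic intersection number $Q'(\varphi e_i,\varphi e_j)-Q(e_i,e_j)$. Since $n$ is even and $f$ preserves normal bundles, the same expression with $i=j$ is twice the signed number of double points of the $i$th core.

These numbers vanish for the handles belonging to $L$. By the Whitney trick, $f$ is regularly homotopic to a map which embeds the $0$-handle together with those handles. The number of remaining handles is the corank of $L$.
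\end{proof}

\begin{example}\label{ex:plumbing}
Let $n\geq3$ and $r\geq1$. Let $W$ be the boundary connected sum of $2r$ copies of $\D^*S^n$, and let $W'$ be the boundary connected sum of $r$ copies of the plumbing of two copies of $\D^*S^n$. The plumbing is obtained from the ball by attaching handles along a standard unknot and a small Reeb pushoff of it, and one crossing change unlinks these. Thus $\rho(W,W')\leq r$.

Modulo $2$, the form $Q$ vanishes and the form $Q'$ is nondegenerate of rank $2r$. A summand $L$ as in Lemma \ref{lem:forms} therefore has rank at most $r$. Hence $\rho(W,W')=r$, and exactly $r$ bypasses are needed.
\end{example}

\begin{example}\label{ex:question}
In \cite[\S5.2]{BC24} it is asked whether a Weinstein hypersurface $W$ must be smoothly isotopic to a Weinstein embedding of $W'$ whenever the two are diffeomorphic and have almost symplectomorphic products with $D^2$. The answer is no.

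Consider the smooth manifold $\D^*S^6\natural\D^*S^6$. Since $\pi_6(BO)=0$, it has almost complex structures whose tangent bundles take arbitrary values in $\pi_6(BU)\cong\Z$ on the two spheres. Let $W$ and $W'$ be Weinstein structures with values $(1,0)$ and $(1,1)$. These vectors are related by $GL_2(\Z)$, so $W\times D^2$ and $W'\times D^2$ are almost symplectomorphic, by Proposition \ref{prop:lattice} and Lemma \ref{lem:rho}.

The complex tangent bundle of a Weinstein hypersurface is the restriction of the contact structure. An isotopy as in the question would thus give a diffeomorphism $W\to W'$ matching the two vectors. But the intersection form is $\pm\operatorname{diag}(2,2)$, so diffeomorphisms act on $H_6$ by signed permutations.
\end{example}

\section{Bypass moves in dimension $5$}\label{sec:four}

We now take $2n=4$, so that contact handlebodies have dimension $5$. Here the boundary of a domain carries invariants that $\rho$ does not see, and we use the Alexander module to prove Theorem \ref{thm:four}.

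\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $K$ be the Legendrian right-handed trefoil with $\mathrm{tb}=1$ and $\mathrm{rot}=0$. Let $J$ be a Legendrian representative of the mirror of $9_{46}$ with $\mathrm{tb}=-1$ and $\mathrm{rot}=0$; see \cite{Cha15}. The knot $J$ is slice, and its Alexander polynomial is $(2t-1)(t-2)$. Put $m=2r+1$ and $\ell=6r+3$, and let $K'$ be the connected sum of $K$ with $\ell$ copies of $J$. Then $K'$ has $\mathrm{tb}=1$ and $\mathrm{rot}=0$, and is concordant to $K$.

Let $W$ and $W'$ be obtained from the ball by attaching Weinstein handles along split unions of $m$ copies of $K$ and of $K'$, respectively. Smoothly, they are boundary connected sums of $0$-traces. The two links have the same rotation numbers, so they are regularly homotopic through Legendrian immersions, and the domains are related by clasp moves.

The concordance and its reverse give orientation-preserving embeddings $W\to W'$ and $W'\to W$ which are homotopy equivalences. Both domains have $c_1=0$, and an almost complex structure on either is determined up to homotopy by its orientation and $c_1$. So these embeddings are formal equivalences, and $\rho(W,W')=\rho(W',W)=0$.

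Suppose that at most $r$ bypasses turn $H(W)$ into $H(W')$. Following the dividing sets, we obtain a cobordism $Z$ from $Y=\partial W$ to $Y'=\partial W'$ which is built from either end with at most $2r$ two-handles. Since $b_1(Y)=m>2r$, there is a nonzero class $u\in H^1(Z;\Z)$. Its restriction to $Y'$ is nonzero, so it takes a value $d\neq0$ on the meridian of some connected summand $S^3_0(K')$ of $Y'$. Choose $\zeta\in\C^*$ with $\zeta^d=2$, and let $\chi$ be the rank one local system $\zeta^u$ on $Z$.

The group $\pi_1(Y)$ has $2m$ generators, so $\dim H_1(Y;\chi)\leq2m$. The map $H_1(Y;\chi)\to H_1(Z;\chi)$ is onto, and $\dim H_2(Z,Y';\chi)\leq2r$. Therefore
\[
\dim H_1(Y';\chi)\leq 2m+2r=6r+2 .
\]
On the other hand, $H_1(S^3_0(K');\chi)$ injects into $H_1(Y';\chi)$ by the Mayer--Vietoris sequence. By the universal coefficient theorem, it contains the specialization at $t=2$ of the complex Alexander module of $K'$. Each of the $\ell$ summands $J$ contributes at least one dimension to this specialization. Hence $\dim H_1(Y';\chi)\geq6r+3$, which is a contradiction.
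\end{proof}

\begin{remark}
The qualitative statement \cite[Theorem 1.8]{BC24} is formulated for $2n=4$ as well. We neither use nor prove that case, and we point out that it would imply the stable Andrews--Curtis conjecture; compare \cite{DGvK12}. Indeed, every balanced presentation of the trivial group is that of a contractible Weinstein $4$-manifold $W$, and $W\times D^2$ is almost symplectomorphic to the $6$-ball. The moves of \cite{BC24} do not change the presentation, and Weinstein homotopies, having only critical points of index at most $2$, change it by stable Andrews--Curtis moves.
\end{remark}

\end{document}
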